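\documentclass{amsart}

\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\D}{\mathrm D}
\newcommand{\M}{\mathrm M}
\newcommand{\N}{\mathrm N}
\newcommand{\be}{\mathbf e}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\OGr}{\operatorname{OGr}}

\title{A $g$-polynomial and an $f$-vector theorem for delta-matroids}
\author{Claude}
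\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Speyer's $g$-polynomial controls the face numbers of matroid subdivisions. We extend it to delta-matroids using the $K$-theory of maximal orthogonal Grassmannians. We prove that its coefficients are nonnegative whenever the edges at each vertex of the base polytope generate a saturated lattice, with no assumption of realizability. This gives sharp bounds, in every dimension, on the number of cells in a subdivision of the cube into such polytopes. For matroids, the argument is a short new proof of Speyer's positivity conjecture.
\end{abstract}

\section{Introduction}

Let $n\geq 1$, and let $\be_1,\dots,\be_n$ be the standard basis of $\RR^n$. We set $\be_{\bar i}=-\be_i$, and we call a subset $A$ of $\{1,\dots,n,\bar 1,\dots,\bar n\}$ \emph{admissible} if it contains no pair $\{i,\bar i\}$. For such a set, write $\be_A=\sum_{j\in A}\be_j$ and $z(A)=\langle z,\be_A\rangle$ for $z\in\RR^n$. The \emph{roots} are the vectors $\be_A$ with $|A|\in\{1,2\}$. For a polytope $P$, let $\lin P$ be the linear space parallel to its affine span.

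\begin{defn}
A \emph{delta-matroid} $\D$ on $[n]=\{1,\dots,n\}$ is a nonempty family of subsets of $[n]$, called \emph{feasible}, such that all edges of
\[
P(\D)=\operatorname{conv}\{\be_S: S\text{ feasible}\}
\]
are parallel to roots. An element is \emph{singular} if it lies in all of the feasible sets or in none. We write $m(\D)=n-\dim P(\D)$.
\end{defn}

Matroids are the delta-matroids whose feasible sets all have the same size. Speyer conjectured sharp bounds on the number of interior cells of each dimension in a subdivision of a hypersimplex into matroid polytopes \cite{Spe08}. To attack this \emph{$f$-vector conjecture}, he introduced the polynomial $g_\M$ of a matroid \cite{Spe09,FS12}. It is additive over the interior cells of a subdivision, so the bounds follow if its coefficients are nonnegative. Speyer proved nonnegativity for matroids realizable in characteristic zero by Kawamata--Viehweg vanishing. The coefficient of degree $\operatorname{rank}\M$ was treated for all matroids in \cite{BF24,EFL25}. The full statement was recently proved by Wang \cite{Wan26b}, through a vanishing theorem for the product of the Bergman fans of $\M$ and its dual.

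\medskip
Eur, Larson, and Spink asked for an invariant that plays the same role for delta-matroid subdivisions \cite[Question 1.3]{ELS}. They attached to each delta-matroid a class $y(\D)$ in the $K$-ring of the orthogonal Grassmannian $\OGr(n;2n+1)$. Let $\pi_n$ and $\pi_1$ be the maps from the variety of isotropic flags $\operatorname{OFl}(1,n;2n+1)$ to $\OGr(n;2n+1)$ and to $\PP^{2n}$, and let $u\in K(\PP^{2n})$ be the class of a hyperplane. Their main theorem identifies $\pi_{1*}\pi_n^*(y(\D)\cdot[\mathcal O(1)])$ with the interlace polynomial of $\D$, up to a change of variables. Following the matroid case, we drop the twist by $\mathcal O(1)$. There is a unique polynomial $h_\D(v)$ of degree at most $n$ with
\[
\pi_{1*}\pi_n^*\,y(\D)=u\cdot h_\D(u-1).
\]

\begin{defn}
The \emph{$g$-polynomial} $g_\D(s)$ and its companion $\widetilde g_\D(s)$ are defined by
\[
(-1)^{m(\D)}h_\D(-x)=g_\D(x^2-1)+x\cdot\widetilde g_\D(x^2-1).
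\]
\end{defn}

For a matroid without loops or coloops, $g_\D$ is Speyer's polynomial and $\widetilde g_\D=0$. The usual route to positivity is not available in general, because a delta-matroid need not have an enveloping matroid \cite{EFLS} to supply a Bergman fan. There is also a new obstruction, which comes from the lattice.

\begin{defn}
A delta-matroid $\D$ is \emph{saturated} if, at each vertex of $P(\D)$, the edge vectors generate the lattice $\ZZ^n\cap\lin P(\D)$.
\end{defn}

Every matroid is saturated. So is the delta-matroid obtained from any connected even delta-matroid by forgetting one element. If $\D$ is realized by a complex point of $\OGr(n;2n+1)$, then $\D$ is saturated exactly when the stabilizer of that point in the torus is connected. See Section~\ref{ssec:sat} for these and other examples.

\begin{maintheorem}\label{thm:A}
Let $\D$ be a saturated delta-matroid without singular elements. Then the polynomials $g_\D(s)-s^{m(\D)}$ and $\widetilde g_\D(s)$ have nonnegative coefficients.
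\end{maintheorem}

In particular, the coefficients of $\pi_{1*}\pi_n^*y(\D)$ in the powers of $u$ alternate in sign. The case of matroids is Wang's theorem. As an application, we obtain a type B analogue of the $f$-vector theorem. A cell of a subdivision of $P$ is \emph{interior} if it meets the relative interior of $P$.

\begin{maintheorem}\label{thm:B}
Let $\D$ be a delta-matroid without singular elements. Consider a subdivision of $P(\D)$ into delta-matroid polytopes whose interior cells are saturated. Then the number of interior cells of dimension $n-m$ is at most the coefficient of $s^m$ in $g_\D$. For the cube $[0,1]^n$ and $0\le m<n$, this bound is
\[
\frac{n}{n-m}\binom{n-m}{m}2^{\,n-2m-1},
\]
and there is a single subdivision that attains it for all $m$.
\end{maintheorem}

These numbers are the absolute values of the coefficients of the $n$-th Chebyshev polynomial. Both theorems fail without saturation, already for $n=3$ (Example~\ref{eg:tet}). We do not obtain bounds for subdivisions with unsaturated cells; see Section~\ref{sec:egs} for what we expect there.

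\medskip
The proof uses no vanishing theorem. We write $h_\D$ as the Euler characteristic of a product $E_\D\cdot[P(\D)]^{-1}$ on the type B permutohedral variety, where $E_\D$ is the class that computes the interlace polynomial. We regard $E_\D$ as a function on $\RR^n$. At points whose coordinates have very different distances to $\ZZ$, its values obey a deletion-contraction recursion with positive coefficients (Section~\ref{sec:dc}). We then displace the two factors generically, and we organize the resulting sum so that only such values appear (Section~\ref{sec:disp}).

Generic displacement goes back to \cite{McM89,FS97}. A $K$-theoretic form of it \cite{Wan26a} is also the first step in \cite{Wan26b}, where it is applied to the tautological sub and quotient classes of a matroid. Vectors with rapidly increasing coordinates were used to compute the beta invariant in \cite{AEP24}. What is new here is the choice of the two factors, and the recursion that makes each term of the sum positive.

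\medskip
Section~\ref{sec:K} sets up $K$-classes as functions and introduces $E_\D$. Section~\ref{sec:dc} proves the recursion. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:disp}. Section~\ref{sec:egs} contains examples and questions about unsaturated delta-matroids.

\section{$K$-classes as functions}\label{sec:K}

\subsection{The polytope algebra}

Let $\Sigma$ be the $B_n$ permutohedral fan, with toric variety $X$ and torus $T$. A $k$-dimensional cone $\tau\in\Sigma$ has rays $\be_{A_1},\be_{A_1\cup A_2},\dots,\be_{A_1\cup\dots\cup A_k}$, where the $A_j$ are disjoint nonempty sets with admissible union. We call the $A_j$ the \emph{blocks} of $\tau$, and we let $Z\subseteq[n]$ be the set of indices that occur in no block. Then
\begin{equation}\label{eq:blocks}
\tau^\perp=V_{A_1}\oplus\dots\oplus V_{A_k}\oplus\RR^Z,
\end{equation}
where $V_A$ is the space of vectors $z$ supported on the indices occurring in $A$ with $z(A)=0$.

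A \emph{$B_n$ polytope} is a lattice polytope whose edges are parallel to roots. Equivalently, its normal fan coarsens $\Sigma$. Such a polytope is cut out by inequalities $z(A)\leq c_A$, with $A$ admissible and $c_A\in\ZZ$. Write $[P]$ for the indicator function of $P$, and $P^\omega$ for the face on which $\omega$ is maximized. Let $\II$ be the group of functions on $\RR^n$ generated by the $[P]$, for $P$ a $B_n$ polytope. We use the following standard facts; see \cite{McM89,Mor93} and \cite[Appendix A]{EHL}.
\begin{itemize}
\item The rule $[P]\cdot[Q]=[P+Q]$ makes $\II$ a ring. Sending $[P]$ to the line bundle of $P$ identifies it with $K_T(X)$. The Euler characteristic is $\chi(\alpha)=\sum_{z\in\ZZ^n}\alpha(z)$.
\item The inverse $[P]^{-1}$ is $(-1)^{\dim P}$ times the indicator function of $-P^\circ$, where $P^\circ$ is the relative interior of $P$.
\item The rule $[P]\mapsto[P^\omega]$ extends to a ring homomorphism $\alpha\mapsto\alpha^\omega$. It depends only on the cone $\tau$ whose relative interior contains $\omega$, so we also write $\alpha^\tau$.
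\item For maximal $\tau$, the class $\alpha^\tau$ is a Laurent polynomial in the classes $T_i=[\{\be_i\}]$. These are the restrictions of $\alpha$ to the torus-fixed points, and they determine $\alpha$.
\end{itemize}
Note that $\alpha^\tau$ is a combination of polytopes parallel to $\tau^\perp$, so it is supported on $\ZZ^n+\tau^\perp$. For $\eta\in\RR^n$, we define
\[
\chi_\eta(\alpha)=\sum_{z\in\eta+\ZZ^n}\alpha(z).
\]

\begin{lem}\label{lem:halfopen}
Let $\tau_0\in\Sigma$, and let $\xi\in\tau_0^\perp$ be generic. For $\alpha\in\II$, $z\in\RR^n$, and all sufficiently small $\epsilon>0$, we have
\[
\alpha^{\tau_0}(z+\epsilon\xi)=\sum_\tau(-1)^{\dim\tau-\dim\tau_0}\alpha^\tau(z).
\]
The sum is over the cones $\tau\supseteq\tau_0$ such that $\xi$ is positive on each ray of $\tau$ not in $\tau_0$.
\end{lem}

\begin{proof}
We may assume that $\alpha^{\tau_0}=[P]$, and we work in the star of $\tau_0$. If $z\notin P$, both sides vanish. Otherwise, let $\sigma$ be the normal cone of $P$ at $z$. The right side is $1-\chi_{\mathrm{top}}(\Delta)$, where $\Delta$ is the simplicial complex induced on the rays in $\sigma$ on which $\xi$ is positive. This complex is empty if and only if $\xi\leq0$ on $\sigma$, which means that $z+\epsilon\xi\in P$. If it is not empty, then it is homotopy equivalent to the convex set $\sigma\cap\{\xi>0\}$.
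\end{proof}

\begin{lem}\label{lem:support}
If $\alpha^\tau$ is supported on $[0,1]^n$ for every maximal cone $\tau$, then so is $\alpha$.
\end{lem}

\begin{proof}
We prove the claim for each $\alpha^{\tau_0}$ by descending induction on $\dim\tau_0$. Take a generic $\xi\in\tau_0^\perp$. By induction and Lemma~\ref{lem:halfopen} for $\pm\xi$, the function $\alpha^{\tau_0}$ is locally constant along lines in the direction $\xi$, outside of the cube. From any point outside of the cube, one of the two half-lines in this direction avoids the cube. Since $\alpha^{\tau_0}$ has compact support, it vanishes on that half-line.
\end{proof}

Let $\mu$ be the valuation on polyhedral sets that equals $1$ on every nonempty closed polyhedron. If $C$ is a relatively open polyhedron containing no line, then $\mu(C)=(-1)^{\dim C}$ when $C$ is bounded, and $\mu(C)=0$ otherwise. The displacement rule takes the following form.

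\begin{lem}\label{lem:product}
Let $V$ be a subspace of $\RR^n$, and let $\alpha,\beta\in\II$ be combinations of polytopes parallel to $V$. For any $w\in V^*$, we have
\[
\alpha\cdot\beta=\int_{V^*}\alpha^\omega\cdot\beta^{\omega-w}\,d\mu(\omega).
\]
\end{lem}

\begin{proof}
By bilinearity and translation, we may take $\alpha=[P]$ and $\beta=[Q]$ with $P,Q\subset V$. A point $z\in V$ lies in $P^\omega+Q^{\omega-w}$ if and only if $\omega$ minimizes the convex piecewise linear function
\[
\omega\mapsto\max_P\omega+\max_Q(\omega-w)-\omega(z).
\]
The set of minimizers is a closed polyhedron, and it is nonempty exactly when $z\in P+Q$.
\end{proof}

\subsection{The interlace class}

Let $[\mathcal I_\D]\in K_T(X)$ be the isotropic tautological class of $\D$ \cite[Definition 3.4]{ELS}. If $\tau$ is a maximal cone and $P(\D)^\tau=\be_S$, then $[\mathcal I_\D]^\tau=\sum_{i\in S}T_i^{-1}+\sum_{i\notin S}T_i$. (Our $T_i$ is inverse to the one in \cite{ELS}.) We define
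\[
E_\D=[P(\D)]\cdot\sum_{p\geq0}[\textstyle\bigwedge^p\mathcal I_\D]\,v^p\in\II[v],
\]
so that, for $\tau$ and $S$ as above,
\begin{equation}\label{eq:local}
E_\D^\tau=\prod_{i\in S}(T_i+v)\prod_{i\notin S}(1+vT_i).
\end{equation}
In this notation, \cite[Theorem A]{ELS} says that $\chi(E_\D)$ is the interlace polynomial. The following properties are immediate from \eqref{eq:local}.
\begin{itemize}
\item The class $E_\D$ is compatible with the reflections $z_i\mapsto1-z_i$ of the cube.
\item We have $E_{\D_1\oplus\D_2}(z_1,z_2)=E_{\D_1}(z_1)E_{\D_2}(z_2)$.
\item We have $E_\D^\tau=E_{\D^\tau}$ for any cone $\tau$, where $\D^\tau$ is the delta-matroid of the face $P(\D)^\tau$.
\item The function $E_\D$ is supported on $[0,1]^n$, by Lemma~\ref{lem:support}.
\end{itemize}
Each root in $\tau^\perp$ lies in one summand of \eqref{eq:blocks}, so $\D^\tau$ is a direct sum of one delta-matroid for each block $A_j$ and one on $Z$. The function $z(A_j)$ is constant on the polytope of the $j$-th summand. The next lemma deals with these summands.

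\begin{lem}\label{lem:project}
Suppose that $z(A)$ is constant on $P(\D)$, where $A$ is admissible of size $n$. Let $\varpi\colon\RR^n\to\RR^{n-1}$ forget one coordinate. Then $\varpi P(\D)=P(\D')$ for a delta-matroid $\D'$. We have $h_\D=(1+v)h_{\D'}$, and
\[
\chi_\eta(E_\D)=(1+v)\,\chi_{\varpi(\eta)}(E_{\D'})\quad\text{whenever }\eta(A)\in\ZZ.
\]
\end{lem}

\begin{proof}
Say that $\varpi$ forgets the last coordinate. Consider the $B_n$ polytopes on which $z(A)$ is constant. Their edges are parallel to the vectors $\be_j-\be_{j'}$ with $j,j'\in A$. The map $\varpi$ sends each of them isomorphically, preserving lattices, onto a $B_{n-1}$ polytope. Summation along the fibers of $\varpi$ therefore gives a ring homomorphism $\varpi_*$ on the span of these polytopes, and this span contains the coefficients of $E_\D=E_\D^{\be_A}$.

For generic $\omega\in\RR^{n-1}$, the vector $(\omega,0)$ selects a vertex of each such polytope. Hence $(\varpi_*E_\D)^\omega$ is obtained from \eqref{eq:local} by setting $T_n=1$, and so $\varpi_*E_\D=(1+v)E_{\D'}$. This gives the formula for $\chi_\eta$. The formula for $h_\D$ follows using Proposition~\ref{prop:basic}(1) below.
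\end{proof}

\begin{prop}\label{prop:basic}
Let $\D$ be a delta-matroid.
\begin{enumerate}
\item We have $h_\D(v)=\chi\big(E_\D\cdot[P(\D)]^{-1}\big)$.
\item For any subdivision of $P(\D)$ into delta-matroid polytopes, $g_\D$ is the sum of the $g$-polynomials of the interior cells. The same holds for $\widetilde g_\D$.
\item If $\D$ is a matroid $\M$ without loops or coloops, then $g_\D=g_\M$ and $\widetilde g_\D=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Proposition 4.1]{ELS} and the passage to $X$ in the proof of \cite[Theorem A]{ELS}, we have $\pi_{1*}\pi_n^*y(\D)=\sum_p\chi([\bigwedge^p\mathcal Q_\D^\vee])(u-1)^p$, where $[\mathcal Q_\D^\vee]=[\mathcal I_\D]+1$. Thus $h_\D(v)=\sum_p\chi([\bigwedge^p\mathcal I_\D])v^p$, which is (1).

It follows from \cite[Lemma 3.6]{ELS} that $h_\D$ is valuative. Since $[P]=\sum(-1)^{\dim P-\dim F}[F]$, where the sum is over the interior cells $F$ of a subdivision of $P$, we get (2).

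For a matroid, $[\mathcal I_\D]$ is pulled back from the class $[\mathcal S_\M]+[\mathcal Q_\M^\vee]$ on the type A permutohedral variety. By \cite[Section 6]{FS12} and \cite[Section 10]{BEST}, we have
\[
\sum_{i,j}\chi\big([\textstyle\bigwedge^i\mathcal S_\M][\bigwedge^j\mathcal Q_\M^\vee]\big)a^ib^j=(-1)^{c}g_\M(ab-1),
\]
where $c=m(\D)$ is the number of connected components of $\M$. Setting $a=b=v$ gives (3).
\end{proof}

\section{Deletion and contraction at generic points}\label{sec:dc}

From now on, we set $x=-v$ and $s=x^2-1$. Write $\|a\|$ for the distance from a real number $a$ to $\ZZ$. For a nonsingular element $i$, the delta-matroids $\D\backslash i$ and $\D/i$ on $[n]\setminus i$ are given by the faces $z_i=0$ and $z_i=1$ of $P(\D)$. The delta-matroid on the empty set has $E=1$.

\begin{lem}\label{lem:dc}
Let $\eta=(\eta',\theta)$ with $0<\theta\leq\frac12$. Suppose that $\theta<\|\eta'(A)\|$ for every nonempty admissible set $A$ in the first $n-1$ indices. Then
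\[
\chi_\eta(E_\D)=\begin{cases}
0&\text{if $n$ is singular,}\\
\chi_{\eta'}(E_{\D\backslash n})+x\cdot\chi_{\eta'}(E_{\D/n})&\text{otherwise.}
\end{cases}
\]
For $\eta=(\eta',-\theta)$, the same holds with $\D\backslash n$ and $\D/n$ exchanged.
\end{lem}

\begin{proof}
The last sentence follows by reflection. If $n$ is singular, then $E_\D=E_\D^{\be_n}$ is supported on $\{z_n\in\ZZ\}$, so $\chi_\eta(E_\D)=0$. Suppose that $n$ is nonsingular, and fix $z'\in\eta'+\ZZ^{n-1}$.

Let $P$ be a $B_n$ polytope. When we move from $(z',0)$ to $(z',\pm\theta)$, the hypothesis shows that the only inequalities of $P$ whose truth can change are the two bounds on $z_n$. Hence
\[
\alpha(z',\pm\theta)=\alpha(z',0)-\alpha^{\pm\be_n}(z',0)
\]
holds for $\alpha=[P]$, and so for all $\alpha\in\II$. We have $E_\D(z',-\theta)=0$, because $E_\D$ is supported on the cube. Subtracting the two identities gives
\[
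E_\D(z',\theta)=E_\D^{-\be_n}(z',0)-E_\D^{\be_n}(z',0).
\]
Now $E_\D^{-\be_n}=E_{\D\backslash n}\cdot(1+vT_n)$ and $E_\D^{\be_n}=E_{\D/n}\cdot(T_n+v)$. The right side is therefore $E_{\D\backslash n}(z')-vE_{\D/n}(z')$. Finally, sum over $z'$, noting that $\theta$ is the only point of $\theta+\ZZ$ in $[0,1]$.
\end{proof}

This refines the usual recursion for the interlace polynomial \cite{BH14}. It applies repeatedly at the following points.

\begin{defn}
A point $\eta$ is \emph{peelable} if no coordinate is an integer and, after reordering the coordinates, we have $\|\eta_i\|<\|\eta(A)\|$ for each $i$ and each nonempty admissible set $A$ in the indices $1,\dots,i-1$.
\end{defn}

\begin{prop}\label{prop:peel}
If $\D$ has a nonempty ground set and $\eta$ is peelable, then $\chi_\eta(E_\D)$ lies in $(1+x)\,\ZZ_{\geq0}[x]$.
\end{prop}

\begin{proof}
Induct using Lemma~\ref{lem:dc}. On one element, the value is $0$ or $1+x$.
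\end{proof}

We will meet peelable points as projections. Let $J\subseteq[n]$. A point $p\in\RR^n$ is \emph{lacunary on $J$} if it is congruent modulo $\ZZ^n$ to a vector $\delta$ with the following property: the numbers $|\delta_i|$ for $i\in J$ are nonzero and at most $1/100$, and any two of them differ by a factor of at least $100$.

\begin{lem}\label{lem:lacunary}
Let $\tau\in\Sigma$, and let $W$ be a complement of $\tau^\perp$ in $\RR^n$ that is spanned by roots and contains $\be_i$ for all $i\notin J$. Let $\eta$ be the projection to $\tau^\perp$ along $W$ of a point $p$ that is lacunary on $J$. Then the component of $\eta$ in $\RR^Z$ is peelable. For each block $A$, the component of $\eta$ in $V_A$ becomes peelable after forgetting a suitable coordinate.
\end{lem}

\begin{proof}
Fix a summand $U$ of \eqref{eq:blocks}, of dimension $r$. The sum of $W$ and the other summands is spanned by roots. It is therefore cut out by equations $z(C_1)=\dots=z(C_r)=0$, where the $C_j$ are nonempty admissible sets involving disjoint sets of indices, all in $J$. The component $\zeta\in U$ of $\eta$ is the unique solution in $U$ of the equations $\zeta(C_j)=p(C_j)$.

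Set $p_j=p(C_j)$. Modulo $\ZZ$, each $p_j$ is a signed sum of some of the $\delta_i$, and no $\delta_i$ occurs in two of these sums. Any $\delta_i$ with $i\in J$ exceeds the sum of all smaller ones, in absolute value, by a factor of at least $99$. So any subcollection of the $p_j$, listed by decreasing $\|p_j\|$, is peelable.

Since the solution is unique, each $C_j$ involves a coordinate of $U$. If $U=\RR^Z$, then each $C_j$ involves exactly one, and the coordinates of $\zeta$ are the $\pm p_j$.

Suppose that $U=V_A$, so that $|A|=r+1$. After changing signs, we may assume that $A\subseteq[n]$. If some $b\in A$ occurs in no $C_j$, then the other coordinates of $\zeta$ are again the $\pm p_j$, and we forget $b$. Otherwise two elements $a,b\in A$ occur in one set, say $C_1$, and each other $C_j$ involves one element of $A$. By uniqueness, $a$ and $b$ occur with opposite signs. After forgetting $b$, the coordinates of $\zeta$ are $\pm p_2,\dots,\pm p_r$ and
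\[
\zeta_a=\tfrac12(\pm p_1\pm p_2\pm\dots\pm p_r).
\]
Let $d$ be the largest $|\delta_i|$ that occurs in these sums. In a signed sum of coordinates that involves $\zeta_a$, every $p_j$ has coefficient $\pm\frac12$ or $\pm\frac32$. Such a sum is thus at distance at least $d/3$ from $\ZZ$.

If $\zeta_a$ is close to $\frac12+\ZZ$, or if $d$ occurs in $p_1$, we list $\zeta_a$ first. If not, then $d$ occurs in some $p_j$ with $j\geq2$, and $\|\zeta_a\|<\|p_j\|$. In that case we list $\pm p_j$ first and $\zeta_a$ second. In all cases we then list the remaining $\pm p_j$ by decreasing distance to $\ZZ$. Each of these distances is less than that of any signed sum involving $\zeta_a$, so this order shows that the point is peelable.
\end{proof}

\begin{prop}\label{prop:term}
In the setting of Lemma~\ref{lem:lacunary}, suppose that every block of $\tau$ has at least two elements. Then, for any delta-matroid $\D$,
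\[
(-1)^{\dim\tau}\chi_\eta(E_\D^\tau)\in s^{\dim\tau}\,\ZZ_{\geq0}[x].
\]
\end{prop}

\begin{proof}
The left side is a product over the summands of $\D^\tau$. By Proposition~\ref{prop:peel}, the summand on $Z$ contributes an element of $\ZZ_{\geq0}[x]$. We assign one sign to each block. By Lemma~\ref{lem:project} and Proposition~\ref{prop:peel}, a block then contributes an element of $-(1+v)(1+x)\ZZ_{\geq0}[x]=s\,\ZZ_{\geq0}[x]$.
\end{proof}

\section{The displacement computation}\label{sec:disp}

\subsection{Saturated delta-matroids}\label{ssec:sat}

Let $\N$ be a delta-matroid, and fix a vertex of $P(\N)$. After reflecting, we may take this vertex to be the origin. Its edge vectors then have the form $\be_i$ or $\be_i+\be_j$, and we view them as the loops and edges of a graph on $[n]$. A connected component on the vertex set $U$ generates
\begin{itemize}
\item the lattice $\ZZ^U$, if it has a loop;
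\item the lattice $\ZZ^n\cap V_A$, if it is bipartite, where $A$ is the signing of $U$ given by the bipartition;
\item a sublattice of index $2$ in $\ZZ^U$, in the remaining case.
\end{itemize}
So $\N$ is saturated if and only if, at every vertex, each component has a loop or is bipartite. In all cases $\lin P(\N)=\rho^\perp$ for a cone $\rho\in\Sigma$ whose blocks are the bipartite components, and $\dim\rho=m(\N)$.

\begin{eg}
If all edges of $P(\N)$ are parallel to vectors $\be_i$ or $\be_i-\be_j$, then $\N$ is saturated, because these vectors form a totally unimodular system. This includes all matroids.
\end{eg}

\begin{eg}
A delta-matroid is \emph{even} if the sizes of its feasible sets all have the same parity. Suppose that $\N$ is obtained from an even delta-matroid on $[n]\cup\{0\}$ by forgetting the element $0$. This is the case whenever $\N$ is realizable in $\OGr(n;2n+1)$. By the strong exchange property of even delta-matroids \cite{Wen93}, every difference $\be_{S'}-\be_S$ of vertices of $P(\N)$ is a sum of edge vectors at $\be_S$. Thus $\N$ is saturated if and only if these differences generate $\ZZ^n\cap\lin P(\N)$. For a complex realization, this says that the stabilizer is connected. If the even delta-matroid is connected, then so are its graphs. Each component of a graph of $\N$ then has a loop, coming from an edge to $0$, so $\N$ is saturated.
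\end{eg}

\begin{eg}
Any family that contains all subsets of even size is a delta-matroid \cite{FMN}. It is saturated as soon as every even set differs in one element from a feasible odd set. So the number of saturated delta-matroids is doubly exponential in $n$.
\end{eg}

We use saturation only through the next lemma. Choose one index from each block of $\rho$, and let $J\subseteq[n]$ consist of the indices that were not chosen.

\begin{lem}\label{lem:inward}
Let $\N$ be saturated, and let $y\in P(\N)$. There is a generic vector $\xi\in\rho^\perp$ such that, for all small $\epsilon>0$, the point $y+\epsilon\xi$ lies in $P(\N)^\circ$ and $\epsilon\xi$ is lacunary on $J$.
\end{lem}

\begin{proof}
It is enough to treat a vertex of the smallest face containing $y$, which we take to be the origin. In each component of the graph, choose a spanning tree. Root it at a vertex with a loop, or at the chosen index if the component is bipartite. For $i\in J$, let $\gamma_i$ be the edge vector joining $i$ to its parent, or the loop at $i$ if $i$ is a root. Order $J$ so that parents come before their children, and take
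\[
\xi=\sum_{i\in J}c_i\gamma_i,
\]
with positive coefficients $c_i$ that decrease sufficiently fast. Then $\xi_i/c_i$ is close to $1$ for each $i\in J$. The $\gamma_i$ form a basis of $\rho^\perp$ and lie in the tangent cone, so $\xi$ lies in the relative interior of that cone. The requirements on $\xi$ are open, so we may take it to be generic.
\end{proof}

\subsection{Positivity}

We prove a statement about pairs, in which the first delta-matroid need not be saturated.

\begin{thm}\label{thm:pair}
Let $\N$ be a saturated delta-matroid on $[n]$ without singular elements, and set $m=m(\N)$. Let $\D$ be any delta-matroid on $[n]$ with $\lin P(\D)\subseteq\lin P(\N)$. Then
\[
(-1)^m\chi\big(E_\D\cdot[P(\N)]^{-1}\big)
\]
is a sum of monomials $s^kx^j$ with $k\geq m$. If $\D=\N$, the monomial $s^m$ occurs in the sum.
\end{thm}

\begin{proof}
Write $E=E_\D$, $Q=P(\N)$, and $V=\lin Q=\rho^\perp$. We have $E=E^\rho$. The cones $\tau\supseteq\rho$ of $\Sigma$ give a complete fan in $V^*$, and we use the same names for their images there. The image of $\tau$ has dimension $\dim\tau-m$. For a face $F$ of $Q$, let $\sigma_F\subset V^*$ be its normal cone.

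Fix a generic $w\in V^*$. The nonempty sets
\[
C=\tau^\circ\cap(\sigma_F^\circ+w)
\]
partition $V^*$, and we call them \emph{cells}. Each of these intersections is transverse, so $\tau^\perp\cap\lin F=0$.

\smallskip
\emph{Step 1: displacement.} By Lemma~\ref{lem:product},
\[
E\cdot[Q]^{-1}=\sum_{C\text{ bounded}}(-1)^{\dim C}E^\tau\cdot[F]^{-1}.
\]
The class $E^\tau$ is a combination of polytopes parallel to $\tau^\perp$. Since $\tau^\perp$ and $\lin F$ are independent, we have
\[
(E^\tau\cdot[F]^{-1})(z)=(-1)^{\dim F}\sum_{y\in F^\circ}E^\tau(z+y).
\]
Summing over $z\in\ZZ^n$ gives
\begin{equation}\label{eq:sum}
\chi(E\cdot[Q]^{-1})=\sum_F\ \sum_{y\in F^\circ}\ \sum_{\substack{C=\tau^\circ\cap(\sigma_F^\circ+w)\\ C\text{ bounded}}}(-1)^{\dim F+\dim C}\chi_y(E^\tau).
\end{equation}
A term vanishes unless $y\in\ZZ^n+\tau^\perp$, so only finitely many points $y$ contribute.

\smallskip
\emph{Step 2: grouping the cells.} Fix $F$ and $y\in F^\circ$, and choose $\xi$ for $y$ as in Lemma~\ref{lem:inward}. As a function on $V^*$, the vector $\xi$ is negative on $\sigma_F\setminus\{0\}$. So $\xi$ attains a minimum on the closure of a cell $C\subseteq\sigma_F^\circ+w$ if and only if $C$ is bounded. In that case it does so at a unique vertex, because $\xi$ is generic. We group the terms of the innermost sum in \eqref{eq:sum} according to this vertex.

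Let $q=\tau_0^\circ\cap(\sigma_G^\circ+w)$ be a vertex, where $G\supseteq F$. Then $V=\tau_0^\perp\oplus\lin G$, and $\dim G=\dim\tau_0-m$. Write $\xi=\xi'+\xi''$ with $\xi'\in\tau_0^\perp$ and $\xi''\in\lin G$. By transversality, the cells in $\sigma_F^\circ+w$ having $q$ as a vertex correspond to the cones $\tau\supseteq\tau_0$. The tangent cone of such a cell at $q$ is the product of the images of $\tau$ in $V^*/\spn\tau_0$ and of $\sigma_F$ in $V^*/\spn\sigma_G$. The function $\xi$ equals $\xi'$ on the first factor and $\xi''$ on the second. Hence $\xi$ is minimized at $q$ if and only if
\begin{enumerate}
\item[(i)] $\xi'$ is positive on each ray of $\tau$ not in $\tau_0$, and
\item[(ii)] $\xi''$ is positive on $\sigma_F\setminus\sigma_G$.
\end{enumerate}
Condition (ii) does not involve $\tau$. If it fails, then $q$ contributes nothing, so assume that it holds. We have $\dim F+\dim C=\dim G+\dim\tau-\dim\tau_0$. By Lemma~\ref{lem:halfopen}, the contribution of the pair $(y,q)$ to $(-1)^m\chi(E\cdot[Q]^{-1})$ is therefore
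\begin{equation}\label{eq:contribution}
(-1)^{\dim\tau_0}\,\chi_{y+\epsilon\xi'}(E^{\tau_0})
\end{equation}
for small $\epsilon>0$.

\smallskip
\emph{Step 3: each contribution is positive.} Suppose that \eqref{eq:contribution} is nonzero, so that $y\in\ZZ^n+\tau_0^\perp$.

We claim that no block of $\tau_0$ is a singleton. Suppose that $\{a\}$ or $\{\bar a\}$ is a block. Then $y_a\in\ZZ$ and $\xi'_a=0$. Since $Q\subseteq[0,1]^n$, we may assume after reflecting that $y_a=0$, so that $-\be_a\in\sigma_F$. Condition (ii) implies that $\xi''\geq0$ on $\sigma_F$, and hence $\xi_a=\xi''_a\leq0$. But $y+\epsilon\xi$ lies in $Q^\circ$, and $a$ is not singular in $\N$, so $\xi_a>0$. This proves the claim.

Let $W$ be the span of $\lin G$ and the $\be_i$ with $i\notin J$. It is spanned by roots, and it is a complement of $\tau_0^\perp$ in $\RR^n$. Let $\pr$ be the projection to $\tau_0^\perp$ along $W$, so that $\pr(\xi)=\xi'$. Choose $z_1\in\ZZ^n$ with $y+z_1\in\tau_0^\perp$, and let $z_0$ be a vertex of $G$. As $y-z_0\in W$, we have
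\[
y+z_1+\epsilon\xi'=\pr(z_0+z_1+\epsilon\xi).
\]
The point $z_0+z_1+\epsilon\xi$ is lacunary on $J$. By Proposition~\ref{prop:term}, the contribution \eqref{eq:contribution} lies in $s^{\dim\tau_0}\ZZ_{\geq0}[x]$. Since $\dim\tau_0\geq m$, this proves the first assertion.

\smallskip
\emph{Step 4: the origin.} Now let $\D=\N$. The origin of $V^*$ is a vertex $q$, for which $\tau_0=\rho$ and $G$ is a vertex $y$ of $Q$. Condition (ii) is vacuous for the pair $(y,q)$, so this pair contributes $(-1)^m\chi_{y+\epsilon\xi}(E_\D)$.

We take $y=0$, use the notation from the proof of Lemma~\ref{lem:inward}, and factor this contribution over the summands \eqref{eq:blocks} for $\rho$. For each block, we forget the chosen index. By Lemma~\ref{lem:project}, this produces a factor of $-(1+v)=x-1$. Each resulting delta-matroid has the following property: the empty set is feasible, and for each $i$, either $\{i\}$ is feasible or $\{j,i\}$ is feasible for some $j$ that precedes $i$. Its last element is then nonsingular, and deleting that element preserves the property.

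Apply Lemma~\ref{lem:dc} repeatedly, always keeping only the deletion term until one element remains. The discarded terms are nonnegative by Proposition~\ref{prop:peel}. So each factor with a nonempty ground set lies in $(1+x)(1+\ZZ_{\geq0}[x])$. The blocks of $\rho$ have at least two elements, as $\N$ has no singular elements. The contribution thus lies in $s^m(1+\ZZ_{\geq0}[x])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\N=\D$ in Theorem~\ref{thm:pair}. By Proposition~\ref{prop:basic}, the polynomial $g_\D(s)+x\,\widetilde g_\D(s)$ is a sum of monomials $s^kx^j$, one of which is $s^{m(\D)}$. Substituting $x^2=1+s$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $\D$ has no singular elements, neither does any interior cell. The general bound now follows from Proposition~\ref{prop:basic}(2) and Theorem~\ref{thm:A}.

For the segment $[0,1]$, we have $h(v)=\chi(\PP^1,\mathcal O)+v\,\chi(\PP^1,\mathcal O(-2))=1+x$. Hence the $n$-cube has $h=(1+x)^n$. Write $g_n$ for its $g$-polynomial. The identity $(1+x)^2=2(1+x)+s$ gives
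\begin{equation}\label{eq:chebyshev}
g_n=2g_{n-1}+s\,g_{n-2},\qquad g_0=g_1=1.
\end{equation}
Up to signs, this is the Chebyshev recursion, so the coefficients of $g_n$ are as stated.

For sharpness, cut the cube by all hyperplanes on which a partial sum $z_1+\dots+z_i$ is an integer. In the coordinates given by the partial sums, a vertex of a cell is integral, and an edge is parallel to the indicator vector of an interval. So the cells are lattice polytopes with edges parallel to $\be_i$ or $\be_i-\be_j$. They are therefore polytopes of saturated delta-matroids.

An interior cell is specified by recording, for each $i\geq1$, the integer or the open unit interval that contains the $i$-th partial sum. Its codimension is the number of integers recorded. Consecutive partial sums differ by a number in $(0,1)$. So an integer, such as the initial value $0$, must be followed by the next interval. An interval can be followed by itself, by the next integer, or by the next interval. Every such sequence occurs. The generating function of the interior cells by codimension is thus governed by the transfer matrix $\left(\begin{smallmatrix}2&1\\ s&0\end{smallmatrix}\right)$. It equals $1$ for $n=0,1$, and it satisfies \eqref{eq:chebyshev}.
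\end{proof}

\section{Unsaturated delta-matroids}\label{sec:egs}

The smallest unsaturated delta-matroids are on three elements. One of them shows that the hypothesis of the main theorems cannot be dropped.

\begin{eg}\label{eg:tet}
Let $\D$ have feasible sets $\varnothing$, $12$, $13$, and $23$. Its polytope is a tetrahedron, and its graph at each vertex is a triangle. The $3$-cube is the union of this tetrahedron and four corner simplices, glued along four triangles. This subdivision has five maximal cells and four interior triangles, whereas the bounds in Theorem~\ref{thm:B} are $4$ and $3$.

Up to reflection, each triangle is the polytope of the matroid $U_{1,3}$, so it has $g=s$ and $\widetilde g=0$. Each corner is a projection of $U_{1,4}$, so it has $g=\widetilde g=1$ by Lemma~\ref{lem:project}. The cube has $g=4+3s$ and $\widetilde g=4+s$. Proposition~\ref{prop:basic}(2) gives
\[
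g_\D=-s\quad\text{and}\quad\widetilde g_\D=s.
\]
Up to reflection, this is the delta-matroid of \cite[Example 5.1]{ELS}, for which $X$ is a double cover of the torus-orbit closure.
\end{eg}

The negative coefficient in this example is absorbed by $\widetilde g_\D$ once we put $x=1+t$, since $h_\D(-1-t)=t^2(2+t)$. We expect this weaker positivity to hold in general.

\begin{question}
Does $(-1)^{m(\D)}h_\D(-1-t)$ have nonnegative coefficients for every delta-matroid $\D$? Equivalently, do the coefficients of $(-1)^{m(\D)+1}\pi_{1*}\pi_n^*y(\D)$ in the powers of $-u$ always have the same, nonnegative, sign?
\end{question}

Our argument does not decide this. At an unsaturated vertex, the tangent cone contains no lacunary vector, and individual contributions \eqref{eq:contribution} can be negative. On the other hand, saturation is not necessary for the conclusion of Theorem~\ref{thm:A}.

\begin{eg}
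Add the feasible set $123$ to the delta-matroid of Example~\ref{eg:tet}. The new polytope is the union of the tetrahedron and one corner, so it has $g=1$ and $\widetilde g=1+s$. The graph at the origin is still a triangle, but the vertices now affinely generate $\ZZ^3$.
\end{eg}

\begin{question}
Does Theorem~\ref{thm:A} hold whenever the differences of the vertices of $P(\D)$ generate $\ZZ^n\cap\lin P(\D)$?
\end{question}

By Section~\ref{ssec:sat}, the answer is yes when $\D$ is obtained from an even delta-matroid by forgetting an element.

\end{document}
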